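\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\uA}{\underline{\hat A}}

\begin{document}
\title{Beilinson-Hodge cycles on algebraic groups and homogeneous spaces}
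\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a smooth complex variety $U$, the regulator takes Bloch's higher Chow
groups \cite{bloch} to Hodge classes,
$$reg:CH^i(U,j)\otimes \Q\to BH^{i,j}(U)=\Hom_{MHS}(\Q(-i),H^{2i-j}(U,\Q)),$$
and Beilinson \cite{beilinson} predicted that it is onto. The case $j=0$
amounts to the Hodge conjecture, and the target vanishes when $j>i$. There are
counterexamples for all $i>j>0$ \cite[9.11]{jannsen}, \cite{djl}. The diagonal
$i=j$, singled out by Asakura and Saito \cite{as}, is known as the
Beilinson-Hodge conjecture. Arapura and Kumar \cite{ak} proved it, with rational
coefficients, for semiabelian varieties and for products of smooth curves.

The purpose of this paper is to enlarge both the class of varieties and the set
of bidegrees, to pass to integer coefficients, and to determine where this has
to stop. We prove three results.
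\begin{enumerate}
\item Let $U$ be a product of smooth curves, connected algebraic groups and
arbitrary smooth projective varieties. Then the regulator is surjective
\emph{with integer coefficients} whenever $j\ge i-1$
(theorem~\ref{thm:products}). In every other bidegree this fails for some
semiabelian variety (proposition~\ref{prop:intfail}).
\item For $j\ge i$ the same holds if one also allows, as factors of $U$, all
smooth varieties on which a connected algebraic group acts with a dense orbit
(corollary~\ref{cor:orbit}). For every $i>j>0$ this fails, even rationally, for
some homogeneous space (proposition~\ref{prop:homfail}).
\item Let $G$ be a semiabelian variety with abelian quotient $A$, and let $Y$ be
any smooth projective variety. In any bidegree, a rational Hodge class on
$G\times Y$ is in the image of the regulator if and only if its residues, which
are Hodge classes of codimension $i-j$ on $A\times Y$, are algebraic
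(theorem~\ref{thm:main}).
\end{enumerate}
By (3), Beilinson's conjecture for $G$ in all bidegrees is equivalent to the
Hodge conjecture for $A$. We do not prove the latter.

The closest earlier work off the diagonal is the sequel \cite{ak2} to \cite{ak}.
It states that the rational regulator is surjective in all bidegrees for a
semiabelian variety or a product of curves, provided that the Hodge conjecture
holds for a compactification \cite[3.5, 3.7]{ak2}. That statement is due to
Arapura and Kumar. Their proof, however, rests on a description of the Hodge
classes \cite[2.4]{ak2} which is not correct for $i>j$; see
example~\ref{ex:exotic}. Theorem~\ref{thm:products} supplies a proof. De Jeu,
Lewis and Patel \cite[4.1, 4.4]{djlp} treated the product of a projective variety
with one curve. They also treated its product with two curves in bidegree
$(2,1)$, under a rigidity hypothesis on the curves, which (1) removes. Andr\'e
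\cite{andre2} showed that Hodge tensors of $1$-motives are morphisms of Nori
motives, but this does not produce higher Chow cycles.

As in \cite{ak}, we start from the invariants of the unipotent radical of the
Mumford-Tate group. These are not generated by units, and the main step is to
lift all of them to Voevodsky's category. Schur-Weyl duality cuts them out of an
actual complex, and Kimura's theorem shows that the rest of the subcomplex which
they generate is zero as a motive. The combination of invariant theory with
finite dimensionality is familiar for Chow motives from the work of O'Sullivan
\cite{osullivan} and Ancona \cite{ancona}.

\section{Reduction lemmas}

Varieties are smooth, connected and quasiprojective over $\C$, and cohomology has
rational coefficients unless others are shown. We identify $CH^i(X,j)$ with the
motivic cohomology group $H_M^{2i-j}(X,\Z(i))$ \cite{mvw}, and $reg$ with the map
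given by Betti realization. It commutes with pullbacks, proper pushforwards,
products and the boundary maps of localization sequences.

A Hodge class in a mixed Hodge structure is a morphism from $\Q(0)$ to it. Such a
class lies in $W_0$, and it is determined by its image in $Gr^W_0$, which we call
its \emph{leading term}. Thus $BH^{i,j}(X)$ is the space of Hodge classes in
$H^{2i-j}(X)(i)$. The Hodge numbers $h^{a,b}$ of $H^n(X)$ vanish unless
$a,b\le n\le a+b$ \cite{deligne}, so $BH^{i,j}(X)=0$ unless $0\le j\le i$.

Let $i,j\ge 0$. We say that $X$ satisfies $S(i,j)$ if $CH^i(X,j)\otimes\Q$ maps
onto $BH^{i,j}(X)$. We say that it satisfies $S_\Z(i,j)$ if $reg(CH^i(X,j))$
contains every element of $H^{2i-j}(X,\Z(i))$ which is rationally a Hodge class,
torsion elements included. Every variety satisfies $S(1,0)$ by the Lefschetz
$(1,1)$ theorem. It also satisfies $S(1,1)$, that is, $BH^{1,1}(X)$ is spanned by
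classes of units \cite[theorem 1.1]{ak}.

The first lemma is a standard use of the norm residue theorem; compare
\cite{djl,rs}.

\begin{lemma}\label{lemma:integral}
If $j\ge i-1$, then $S(i,j)$ implies $S_\Z(i,j)$.
\end{lemma}

\begin{proof}
Put $n=2i-j$, so that $n\le i+1$. Let $x$ be an integral Hodge class. Then
$Nx=reg(y)$ for some $N>0$ and $y\in CH^i(X,j)$. Compare the Bockstein sequences
of $X$, with the twist $(i)$ omitted:
$$
\xymatrix{
H_M^{n-1}(\Z/N)\ar[r]\ar[d] & H_M^n(\Z)\ar[r]^N\ar[d] & H_M^n(\Z)\ar[r]\ar[d]
 & H_M^n(\Z/N)\ar[d]\\
H^{n-1}(\Z/N)\ar[r] & H^n(\Z)\ar[r]^N & H^n(\Z)\ar[r] & H^n(\Z/N)
}
$$
The map $H^m_M(X,\Z/N(i))\to H^m(X,\Z/N(i))$ is bijective for $m\le i$ and
injective for $m=i+1$ \cite[\S 6]{voevodsky2}. So the last vertical arrow is
injective, and $y=Ny'$ for some $y'$. The first vertical arrow is surjective, so
the $N$-torsion class $x-reg(y')$ is in the image of $reg$.
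\end{proof}

\begin{lemma}\label{lemma:transfer}
\begin{enumerate}
\item[]
\item If $f:X'\to X$ is proper and surjective, and $X'$ satisfies $S(i,j)$, then
so does $X$.
\item If $f:X'\to X$ induces an isomorphism on cohomology, and $X$ satisfies
$S(i,j)$, then so does $X'$.
\item If $X\times\G_m$ satisfies $S(i+1,j+1)$, then $X$ satisfies $S(i,j)$. The
same holds for $S_\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), which is also in \cite[\S 4]{ak2}, let $\eta$ be an ample class on $X'$
and let $d$ be the relative dimension. If $f^*\tau=reg(\xi)$, then
$reg(f_*(\eta^d\xi))$ is a positive multiple of $\tau$. For (2), pull cycles back
along $f$. For (3), let $t$ be the coordinate on $\G_m$. If
$\tau\times reg(t)=reg(\xi)$, then the boundary of $\xi$ along $X\times\{0\}$ is
an element of $CH^i(X,j)$ with regulator $\pm\tau$.
\end{proof}

The next lemma is a general form of \cite[theorem 3.1]{ak}.

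\begin{lemma}\label{lemma:kunneth}
For all varieties $X$ and $X'$,
$$BH^{q,q}(X\times X')=\bigoplus_{a+b=q}BH^{a,a}(X)\otimes BH^{b,b}(X').$$
\end{lemma}

\begin{proof}
The structures $M=H^a(X)(a)$ and $M'=H^b(X')(b)$ have weights $\le 0$, and their
weight zero quotients $\bar M,\bar M'$ are sums of copies of $\Q(0)$. Let
$K\subseteq\bar M$ and $K'\subseteq\bar M'$ be the leading terms of Hodge
classes. A Hodge class in $M\otimes M'$ maps to Hodge classes in
$M\otimes\bar M'$ and in $\bar M\otimes M'$. So its leading term lies in
$(K\otimes\bar M')\cap(\bar M\otimes K')=K\otimes K'$.
\end{proof}

\section{Mumford-Tate groups}\label{sec:MT}

Fix a semiabelian variety $0\to T\to G\to A\to 0$. Let $r=\dim T$, let $\hat A$
be the dual of $A$, and put
$$H=H^1(G)(1),\qquad V=H^1(A)(1)=H_1(\hat A),\qquad
\Lambda=\Hom(T,\G_m)\otimes\Q.$$
There is an exact sequence
\begin{equation}\label{eq:H}
0\to V\to H\to\Lambda\to 0,
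\end{equation}
where $V$ has weight $-1$ and $\Lambda$ is a sum of copies of $\Q(0)$. A basis
$\chi_1,\ldots,\chi_r$ of the character group identifies $\Hom(\Lambda,V)$ with
$H_1(\hat A^r)$. The class of \eqref{eq:H} is then an element
$$c\in\Ext^1_{MHS}(\Q(0),H_1(\hat A^r))=\hat A^r(\C)\otimes\Q.$$
Let $A_c\subseteq\hat A^r$ be the smallest abelian subvariety with
$c\in A_c(\C)\otimes\Q$, and set
$$\Phi=H_1(A_c)\subseteq\Hom(\Lambda,V).$$

We have $Gr^W H^{\otimes n}=(V\oplus\Lambda)^{\otimes n}$, and the part of weight
$-a$ is the sum of the terms with exactly $a$ factors $V$. After reordering the
factors,
$$Gr^W_{-a}H^{\otimes n}=V^{\otimes a}\otimes F,$$
where $F$ is a sum of $\binom{n}{a}$ copies of $\Lambda^{\otimes(n-a)}$. An
element of $\Phi$ is an endomorphism of $V\oplus\Lambda$, and it acts on
$(V\oplus\Lambda)^{\otimes n}$ as a derivation which lowers the weight by one.
Let
$$P^{n,a}=\{x\in Gr^W_{-a}H^{\otimes n}\mid ux=0\text{ for all }u\in\Phi\}.$$

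It is known that $\Phi$ is the unipotent radical of the Mumford-Tate group of
$H$, cf.\ \cite{andre1}. We need one inclusion, and we prove it along with the
next lemma.

\begin{lemma}\label{lemma:invariant}
Let $M$ be a polarizable Hodge structure of weight $a$. The leading term of any
Hodge class $\tau\in H^{\otimes n}\otimes M$ lies in $P^{n,a}\otimes M$.
\end{lemma}

\begin{proof}
Let $MT$ be the Mumford-Tate group of $H\oplus M$, and let $\Phi'$ be the kernel
of its action on $V\oplus\Lambda\oplus M$. This representation is semisimple, so
$MT/\Phi'$ is reductive. The elements of $\Phi'$ act on $H$ as $1+u$ with
$u\in\Hom(\Lambda,V)$. In this way $\Phi'$ is an $MT$-stable linear subspace of
$\Hom(\Lambda,V)$. Hence $\Phi'=H_1(A')$ for an abelian subvariety
$A'\subseteq\hat A^r$.

Let $\tilde H\subseteq\Hom(\Lambda,H)$ be the preimage of $\Q\cdot id_\Lambda$.
It is the extension of $\Q(0)$ by $\Hom(\Lambda,V)$ with class $c$. The element
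$1+u$ fixes $\Hom(\Lambda,V)$ and sends a lift $s$ of $id_\Lambda$ to $s+u$.
Therefore $\tilde H/\Phi'$ is a representation of $MT/\Phi'$, and so it is a
split extension. This says that $c$ vanishes in $(\hat A^r/A')(\C)\otimes\Q$. Thus
$A_c\subseteq A'$ and $\Phi\subseteq\Phi'$.

Now let $\bar\tau\in Gr^W_{-a}H^{\otimes n}\otimes M$ be the leading term, and
let $u\in\Phi$. The image of $(1+u)\tau-\tau$ in
$Gr^W_{-a-1}H^{\otimes n}\otimes M$ is $u\bar\tau$. It vanishes because $MT$
fixes $\tau$.
\end{proof}

Let $D=\End(\hat A)\otimes\Q$ and $R_a=D^{\otimes a}\rtimes\Sigma_a$, where
$\Sigma_a$ is the symmetric group. These are semisimple algebras, and $R_a$ acts
on $V^{\otimes a}$. By Poincar\'e reducibility, $A_c$ is up to isogeny the image
of an idempotent
$$e\in\End(\hat A^r)\otimes\Q=\End(\Lambda^*)\otimes D.$$

\begin{lemma}\label{lemma:schur}
The subspace $P^{n,a}\subseteq V^{\otimes a}\otimes F$ is the image of an element
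of $R_a\otimes\End(F)$.
\end{lemma}

\begin{proof}
Let $D'=\End_D(V)$, and let the units of $D'$ act trivially on $\Lambda$. They
commute with $e$, so they preserve $\Phi$, and therefore they preserve $P^{n,a}$.
The image $R$ of $R_a\otimes\End(F)$ in $\End(V^{\otimes a}\otimes F)$ is
semisimple. Its commutant is $R'=(D'^{\otimes a})^{\Sigma_a}$, which is spanned by
the elements $g^{\otimes a}$ with $g$ a unit of $D'$. So $P^{n,a}$ is an
$R'$-submodule. By the double centralizer theorem, $R'$ is semisimple with
commutant $R$. Hence $P^{n,a}$ is the image of a projector in $R$.
\end{proof}

\begin{ex}\label{ex:exotic}
Let $A$ be an elliptic curve, $r=1$ and $c\ne 0$. Then \eqref{eq:H} does not
split, so $BH^{1,1}(G)=0$. On the other hand
$$H^3(G)(2)=\wedge^3H(-1)\cong\wedge^2V(-1)\otimes\Lambda\cong\Q(0).$$
So $BH^{2,1}(G)\neq 0$, although it contains no nonzero product of the class of a
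unit with a class from $A$. In the notation of \cite[2.4]{ak2}, we have
$EH^{3,2}=0$ and $BH^{3,2}\ne0$. The same class occurs on the cube of the curve
$A-\{0,x\}$, when $x$ has infinite order.
\end{ex}

\section{Motives}

Let $DM$ be Voevodsky's rigid tensor category of geometric motives over $\C$,
with rational coefficients. Write $h(X)$ for the dual of the motive $M(X)$, so
that
$$CH^i(X,j)\otimes\Q=\Hom(\one,h(X)(i)[2i-j]).$$
We use the following facts.

\begin{enumerate}
\item[(M1)] Bounded above complexes of projective presheaves with transfers form
a symmetric monoidal category. Their homotopy category has a triangulated tensor
functor to $DM^{\rm eff}_-$. The effective part of $DM$ is a thick subcategory of
$DM^{\rm eff}_-$ \cite{voevodsky1,mvw}.
\item[(M2)] There is a triangulated tensor functor from $DM$ to the derived
category of mixed Hodge structures, called the realization. It sends $h(X)$ to
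$R\Gamma(X,\Q)$ and induces $reg$ \cite{huber}.
\item[(M3)] The presheaf with transfers $\underline G:X\mapsto G(X)\otimes\Q$ is
naturally a direct summand of $M(G)$, with realization $H_1(G)[1]$ \cite{aeh}.
There is a distinguished triangle $\underline T\to\underline G\to\underline A$,
and $\underline T=\Lambda^*\otimes\one(1)[1]$. The object $\underline A$ is the
Chow motive $h_1(A)$, and the Poincar\'e bundle gives
$\underline A^*(1)[2]\cong\uA$. The realization map from
$\Hom(\one,\uA)=\hat A(\C)\otimes\Q$ to $\Ext^1_{MHS}(\Q(0),V)$ is the Abel-Jacobi
isomorphism, up to sign \cite{vologodsky}.
\item[(M4)] A direct summand of a finite sum of tensor powers of $\uA$ is a
finite dimensional Chow motive. It is therefore zero if its realization is zero
\cite[\S 7]{kimura}.
\end{enumerate}

Put $\cH=\underline G^*(1)[2]$. This is a direct summand of $h(G)(1)[2]$, with
realization $H[1]$. By (M3) there is a distinguished triangle
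\begin{equation}\label{eq:triangle}
\Lambda\otimes\one\to\uA\to\cH\to\Lambda\otimes\one[1]
\end{equation}
which realizes to \eqref{eq:H}. Its first arrow is therefore $\pm c$. Since
$A_c=A_{-c}$, we may ignore the sign.

\begin{prop}\label{prop:lift}
Let $0\le a\le n$. There is a direct summand $\cP$ of
$\uA^{\otimes a}\otimes F[n-a]$ with realization $P^{n,a}[n]$, and a morphism
$$\sigma:\cP\to\cH^{\otimes n}$$
whose realization maps $P^{n,a}$ into $W_{-a}H^{\otimes n}$ and lifts the
inclusion $P^{n,a}\subseteq Gr^W_{-a}H^{\otimes n}$.
\end{prop}

\begin{proof}
We first set up a semisimple category which maps to complexes. Take objects
$\ba^{\otimes m}$ for $m\ge0$, with $\End(\ba^{\otimes m})=R_m$ and no nonzero
morphisms between different powers. Juxtaposition makes this a $\Q$-linear
symmetric monoidal category, the symmetry being given by the permutations. Adjoin
finite direct sums and images of idempotents, and then pass to finitely supported
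graded objects, with the Koszul sign rule. Call the result $\cS$. It is a
semisimple abelian category, because every $R_m$ is a semisimple algebra.

Choose a $D$-linear resolution $L(\ba)\to\uA$, placed in degrees $\le 0$, whose
terms are sums of presheaves $D\otimes\Q_{tr}(X)$. The algebra $R_m$ acts on the
complex $L(\ba)^{\otimes m}$ itself, and not merely up to homotopy. We thus get an
additive symmetric monoidal functor $L$ from $\cS$ to the category of complexes
in (M1), and its values define objects of $DM$. For $\mathbf x$ in $\cS$, let
$|\mathbf x|$ be the graded vector space obtained by taking cohomology of the
realization of $L(\mathbf x)$. In particular $|\ba|=V[1]$. The functor $|\cdot|$
is monoidal, and it preserves images because $\cS$ is semisimple.

Next we write down a complex which represents $\cH^{\otimes n}$. Let
$\bb\subseteq\Lambda^*\otimes\ba$ be the image of $e$, so that $|\bb|=\Phi[1]$.
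Since $ec=c$, the point $c$ lifts to a map of complexes $\gamma:\one\to L(\bb)$.
Put $\bh=\ba\oplus\Lambda[1]$. Let $\mu:\bb\otimes\bh\to\bh$ be the morphism of
degree one which is zero on $\bb\otimes\ba$ and is evaluation
$\bb\otimes\Lambda\to\ba$ on the other summand. Adding
$L(\mu)\circ(\gamma\otimes 1)$ to the differential $d$ of $L(\bh)$ gives a complex
$C$, which is the cone of a lift of $c$. So $C\cong\cH$ in $DM$, compatibly with
\eqref{eq:triangle}. By the definition of the tensor product of complexes,
\begin{equation}\label{eq:complex}
C^{\otimes n}=\bigl(L(\bh^{\otimes n}),\ d+L(\mu_n)\circ(\gamma\otimes 1)\bigr).
\end{equation}
Here $\mu_n:\bb\otimes\bh^{\otimes n}\to\bh^{\otimes n}$ is the sum of $n$ terms,
and the $k$th term moves $\bb$ next to the $k$th factor and applies $\mu$ there.

Write $\bh^{\otimes n}=\bigoplus_b\bg_b$, where $\bg_b$ collects the terms with
exactly $b$ factors $\ba$. Then $\mu_n$ maps $\bb\otimes\bg_b$ to $\bg_{b+1}$. The
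subcomplexes $C^{\ge a}=\bigoplus_{b\ge a}L(\bg_b)$ form the tensor product
filtration coming from $L(\ba)\subseteq C$. So $C^{\ge a}$ realizes to
$W_{-a}H^{\otimes n}[n]$, and $|\bg_a|=Gr^W_{-a}H^{\otimes n}[n]$. Moreover,
$|\mu_n|$ is the action of $\Phi$ by derivations, up to an overall sign. Indeed
$|\bh|$ and $|\bb|$ sit in degree $-1$. In the $k$th term, moving $|\bb|$ past
$k-1$ factors contributes $(-1)^{k-1}$, and so does moving $\mu$ past them.

We have $\bg_a\cong\ba^{\otimes a}\otimes F[n-a]$, with endomorphism algebra
$R_a\otimes\End(F)$. Its action on $|\bg_a|$ differs from the one in
lemma~\ref{lemma:schur} only by the sign character of $\Sigma_a$ and by signs on
the summands of $F$. These do not change the image algebra. So the lemma gives a
subobject $\bp_0\subseteq\bg_a$ with $|\bp_0|=P^{n,a}[n]$. Define inductively
$$\bp_{k+1}=\mu_n(\bb\otimes\bp_k)\subseteq\bg_{a+k+1}.$$
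These are direct summands, and $\bp_k=0$ for $k>n-a$. By \eqref{eq:complex},
$$C'=\bigoplus_{k\ge0}L(\bp_k)$$
is a subcomplex of $C^{\ge a}$.

Since $\Phi$ annihilates $P^{n,a}$, we have $|\bp_1|=0$, and hence $|\bp_k|=0$ for
all $k\ge1$. By (M4), $L(\bp_k)$ is zero in $DM$ for $k\ge 1$. The projection
$C'\to L(\bp_0)$ is a termwise split surjection of complexes, and its kernel is a
finite successive extension of these $L(\bp_k)$. It is therefore an isomorphism
in $DM$. Let $\cP=L(\bp_0)$, and let $\sigma$ be the composite
$$\cP\xleftarrow{\ \sim\ }C'\longrightarrow C^{\ge a}\longrightarrow C^{\otimes n}.$$
The resulting map $\cP\to C^{\ge a}\to L(\bg_a)$ is the inclusion, which proves
the last assertion.
\end{proof}

\section{Main theorem}

Keep $G$ as above, let $Y$ be a projective variety, and let $p=i-j\ge 0$. The
weight graded of $H^*(G\times Y)$ is the sum of the spaces
$\wedge^b\Lambda(-b)\otimes H^a(A\times Y)$, of degree $a+b$ and weight $a+2b$.
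Therefore
$$Gr^W_0\,H^{2i-j}(G\times Y)(i)=\wedge^j\Lambda\otimes H^{2p}(A\times Y)(p).$$
The leading term of $\tau\in BH^{i,j}(G\times Y)$ can be written as
$\sum_{|I|=j}\chi_I\otimes\rho_I(\tau)$, where $\chi_I=\bigwedge_{k\in I}\chi_k$.
The $\rho_I(\tau)$ are Hodge classes of codimension $p$ on $A\times Y$. We call
them the \emph{residues} of $\tau$.

\begin{thm}\label{thm:main}
A class $\tau\in BH^{i,j}(G\times Y)$ lies in the image of
$CH^i(G\times Y,j)\otimes\Q$ if and only if all of its residues are algebraic.
\end{thm}

\begin{proof}
The characters $\chi_k$ exhibit $G$ as a fibre product $\prod_k L_k^\times$ over
$A$, where $L_k^\times$ is a line bundle minus its zero section. Let
$G_I=\prod_{k\notin I}L_k^\times$. Taking boundaries along the zero sections of
the $L_k$ with $k\in I$ gives a map
$$CH^i(G\times Y,j)\to CH^p(G_I\times Y).$$
In cohomology, each boundary map is contraction with an element of the basis dual
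to the $\chi_k$. So the composite takes $\tau$ to the pullback of
$\pm\rho_I(\tau)$. Pullback from $A\times Y$ to $G_I\times Y$ is surjective on
Chow groups and injective on cohomology. This proves that the condition is
necessary.

Conversely, suppose that the residues are algebraic. The K\"unneth projectors of
$A$ are algebraic, so the K\"unneth components of $\tau$ also have algebraic
residues. We may thus assume that $\tau\ne 0$ and that
$$\tau\in H^n(G)\otimes H^m(Y)(i)=\wedge^nH\otimes M,$$
where $n+m=2i-j$ and $M=H^m(Y)(i-n)$. The weight of $M$ is $a=n-j$, and
$0\le a\le n$. Let $\tilde\tau\in H^{\otimes n}\otimes M$ be the alternating
tensor which maps to $\tau$. It is a Hodge class. Let
$\bar\tau\in V^{\otimes a}\otimes F\otimes M$ be its leading term.

The coefficients of $\bar\tau$ with respect to a basis of $F$ are linear
combinations of the images of the residues under the alternation
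$\wedge^aV\to V^{\otimes a}$. Up to a constant, this map is pullback along the sum
map $A^a\to A$, followed by a K\"unneth projector. So the coefficients are
algebraic classes of codimension $p$ on $A^a\times Y$. We have $a+i-n=p$ and
$a+m=2p$, and $\uA$ is a summand of $h(A)(1)[2]$. Hence
$$\uA^{\otimes a}\otimes F[-a]\otimes h(Y)(i-n)[m]$$
is a summand of $F\otimes h(A^a\times Y)(p)[2p]$, and $\bar\tau$ is the
realization of a morphism from $\one$ to this summand.

Compose this morphism with a projection onto $\cP[-n]\otimes h(Y)(i-n)[m]$, where
$\cP$ is given by proposition~\ref{prop:lift}. By lemma~\ref{lemma:invariant},
this does not change the realization. Composing further with $\sigma$, we obtain
$$\one\to\cH^{\otimes n}[-n]\otimes h(Y)(i-n)[m].$$
The realization of this morphism is a Hodge class in $H^{\otimes n}\otimes M$ with
leading term $\bar\tau$, so it equals $\tilde\tau$. Finally, apply the cup product
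$\cH^{\otimes n}\to h(G)(n)[2n]$. The result is an element of
$$\Hom(\one,h(G\times Y)(i)[2i-j])=CH^i(G\times Y,j)\otimes\Q$$
with regulator $\pm\tau$.
\end{proof}

Let $U$ be a product of curves, connected algebraic groups and projective
varieties. Its \emph{core} is the projective variety obtained by replacing each
curve by its completion and each group by its largest abelian variety quotient.

\begin{thm}\label{thm:products}
Let $U$ be a product of curves, connected algebraic groups and projective
varieties.
\begin{enumerate}
\item $U$ satisfies $S_\Z(i,j)$ whenever $j\ge i-1$.
\item If the Hodge conjecture holds for the core of $U$ in codimensions $\le p$,
then $U$ satisfies $S(i,j)$ whenever $i-j\le p$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis of (2) always holds for $p=1$, so (1) follows from (2) and
lemma~\ref{lemma:integral}. To prove (2), write
$U=C_1\times\cdots\times C_s\times\Gamma\times Y$, where the $C_k$ are affine
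curves, $\Gamma$ is a connected group and $Y$ is projective.

Suppose first that $\Gamma$ is semiabelian, with abelian quotient $A_0$. Let
$C_k\to G_k$ be the map to the generalized Jacobian, whose abelian quotient $J_k$
is the Jacobian of the completion $\bar C_k$. It induces an isomorphism
$H^{\le1}(G_k)\cong H^*(C_k)$. So any $\tau\in BH^{i,j}(U)$ is the pullback of a
Hodge class
$$\tau'\in\bigotimes_kH^{\le1}(G_k)\otimes H^*(\Gamma\times Y).$$
The residues of $\tau'$ lie in $\bigotimes_kH^{\le 1}(J_k)\otimes H^*(A_0\times Y)$.
The inverse of the isomorphism $H^{\le1}(J_k)\to H^{\le 1}(\bar C_k)$, extended by
zero on $H^2(\bar C_k)$, is given by a Hodge class in $H^2(\bar C_k\times J_k)(1)$,
and hence by a divisor. So the residues are images, under an algebraic
correspondence, of Hodge classes of codimension $i-j$ on the core. They are
therefore algebraic. By theorem~\ref{thm:main}, $\tau'$ is in the image of $reg$,
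and so is $\tau$.

For general $\Gamma$, let $\Gamma_{\rm aff}$ be the largest connected affine
subgroup. Dividing by its unipotent radical does not change the cohomology. By
lemma~\ref{lemma:transfer}(2), we may assume that $\Gamma_{\rm aff}$ is reductive.
Rosenlicht's decomposition \cite[\S 5]{brion} says that
$\Gamma=\Gamma_{\rm aff}Z$, where $Z$ is the identity component of the centre. It
follows that $Z$ is semiabelian, and that $K\times Z\to\Gamma$ is an isogeny,
where $K$ is the derived group of $\Gamma_{\rm aff}$. The core changes only by an
isogeny on one factor, which does not affect the Hodge conjecture. By
lemma~\ref{lemma:transfer}(1), we may therefore assume that $U=K\times U'$, where
$U'$ is covered by the previous paragraph.

By Biglari \cite{biglari}, the rational motive of the semisimple group $K$ is a
finite direct sum of objects $\one(a)[b]$. So $H^*(K)$ has a basis of classes
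$e_\alpha=reg(\xi_\alpha)$ with $\xi_\alpha\in CH^{i_\alpha}(K,j_\alpha)\otimes\Q$,
and necessarily $j_\alpha\le i_\alpha$. Then
$$BH^{i,j}(K\times U')=\bigoplus_\alpha e_\alpha\times
BH^{i-i_\alpha,\,j-j_\alpha}(U').$$
Since $(i-i_\alpha)-(j-j_\alpha)\le p$, every term is in the image of $reg$.
\end{proof}

\begin{cor}
Both conclusions of theorem~\ref{thm:products} pass to any variety which is the
image of $U$ under a proper surjective morphism.
\end{cor}

\begin{proof}
Combine lemmas~\ref{lemma:transfer}(1) and~\ref{lemma:integral}.
\end{proof}

The next corollary shows that the Hodge conjecture cannot be avoided in
theorem~\ref{thm:products}(2).

\begin{cor}
A semiabelian variety satisfies $S(i,j)$ for all $(i,j)$ if and only if the Hodge
conjecture holds for its abelian quotient. For fixed $i\ge j$, all semiabelian
varieties satisfy $S(i,j)$ if and only if the Hodge conjecture holds in
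codimension $i-j$ for all abelian varieties.
\end{cor}

\begin{proof}
Sufficiency is theorem~\ref{thm:main}. For necessity in the first statement, apply
that theorem with $j=0$ to the pullback of a Hodge class on $A$. For the second,
apply lemma~\ref{lemma:transfer}(3) to $A\times\G_m^j$.
\end{proof}

Theorem~\ref{thm:products} gives Beilinson's conjecture in all bidegrees whenever
the core has dimension at most $3$. With Markman's theorem \cite{markman}, it gives
the same for every connected group whose abelian quotient has dimension at most
$5$. Granting the recent preprint \cite{openai}, it does so also when the abelian
quotient has complex multiplication. For a very general extension of an arbitrary
abelian variety, no hypothesis is needed when $j>0$.

\begin{cor}
If $A_c=\hat A^r$, then $G$ satisfies $S(i,j)$ for all $i$ and all $j>0$.
\end{cor}

\begin{proof}
Here $\Phi=\Hom(\Lambda,V)$. Let $\tau\in BH^{i,j}(G)$. By
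lemma~\ref{lemma:invariant}, applied to the corresponding alternating tensor, its
leading term is killed by $\chi_k^*\otimes v$ for all $k$ and all $v\in V$. This
says that $v\wedge\rho_I(\tau)=0$ whenever $k\in I$. As $I$ is not empty,
$\rho_I(\tau)$ lies in the top cohomology of $A$, and so it is algebraic.
\end{proof}

\section{Varieties with a dense orbit}

On the diagonal, a different argument applies to a much larger class of
varieties. It includes all homogeneous spaces, and all smooth quasiprojective
toric, spherical and semiabelian varieties.

\begin{lemma}\label{lemma:fibre}
Let $P\to Y$ be a torsor under a torus $T$, with $Y$ projective. Restriction to a
fibre gives an injection $Gr^W_{2q}H^q(P)\to H^q(T)$.
\end{lemma}

\begin{proof}
If $T$ is trivial, this holds because $H^q(Y)$ has weight $q$. Otherwise write
$T=T'\times\G_m$ and $P'=P/\G_m$. Restriction maps the Gysin sequence
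$$H^q(P')\to H^q(P)\to H^{q-1}(P')(-1)$$
to the exact sequence
$$0\to H^q(T')\to H^q(T)\to H^{q-1}(T')(-1).$$
After applying $Gr^W_{2q}$, the two outer maps are injective by induction on
$\dim T$. So the middle one is injective.
\end{proof}

\begin{thm}\label{thm:orbit}
Suppose that a connected algebraic group $\Gamma$ acts on $X$ with a dense orbit.
Then $BH^{q,q}(X)$ is spanned by products of $q$ classes of units.
\end{thm}

\begin{proof}
We may assume that $q\ge1$. Let $o:\Gamma\to X$ be a dominant orbit map. The space
$BH^{q,q}(X)$ lies in $F^qH^q(X,\C)$, which is the space of global logarithmic
$q$-forms on a normal crossing compactification \cite{deligne}. The same is true
for $\Gamma$. A dominant map is injective on forms, so $o^*$ is injective on
$BH^{q,q}(X)$.

Let $B=TN$ be a Borel subgroup of $\Gamma_{\rm aff}$, with maximal torus $T$ and
unipotent radical $N$. The map $\Gamma\to\Gamma/N$ is an isomorphism on
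cohomology, and $\Gamma/N$ is a $T$-torsor over the projective variety $\Gamma/B$.
By lemma~\ref{lemma:fibre}, restriction to $T$ is injective on
$BH^{q,q}(\Gamma)$. So the $T$-equivariant map $\iota=o|_T:T\to X$ induces an
injection
$$\iota^*:BH^{q,q}(X)\to H^q(T)(q)=\wedge^q\Lambda,$$
where now $\Lambda=\Hom(T,\G_m)\otimes\Q$. Put
$\Lambda_0=\iota^*BH^{1,1}(X)\subseteq\Lambda$.

A cocharacter $\lambda$ of $T$ defines an action $\G_m\times X\to X$. The pullback
of a class $\tau$ under this action has the form
$1\times\tau+reg(t)\times\partial_\lambda\tau$. The operator $\partial_\lambda$ maps
$BH^{q,q}(X)$ to $BH^{q-1,q-1}(X)$. By equivariance, $\iota^*\partial_\lambda\tau$
is the contraction of $\iota^*\tau$ with $\lambda$. So for $\tau\in BH^{q,q}(X)$,
every $(q-1)$-fold contraction of $\iota^*\tau$ lies in $\Lambda_0$.

This forces $\iota^*\tau\in\wedge^q\Lambda_0$. To see it, extend a basis of
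$\Lambda_0$ to a basis of $\Lambda$. If a monomial of $\iota^*\tau$ involved a basis
vector outside $\Lambda_0$, then contracting its other $q-1$ factors would give a
vector outside $\Lambda_0$. Hence $\tau$ has the same image under $\iota^*$ as a
sum of products of elements of $BH^{1,1}(X)$, and so it is equal to that sum. The
theorem now follows from $S(1,1)$.
\end{proof}

\begin{cor}\label{cor:orbit}
Let $U$ be a product of curves, projective varieties, and varieties on which a
connected algebraic group acts with a dense orbit. Then $BH^{q,q}(U)$ is spanned
by products of classes of units, and $U$ satisfies $S_\Z(i,j)$ whenever $j\ge i$.
\end{cor}

\begin{proof}
For a curve or a projective variety, $BH^{q,q}=0$ when $q\ge2$. So the first
assertion holds for every factor, and it holds for $U$ by
lemma~\ref{lemma:kunneth}. It implies $S(q,q)$. Since $S(i,j)$ is vacuous for
$j>i$, lemma~\ref{lemma:integral} gives the second assertion.
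\end{proof}

\section{Counterexamples}

It remains to see that the two ranges of bidegrees cannot be enlarged. The first
example comes directly from a theorem of Engel, de Gaay Fortman and Schreieder
\cite[theorem 1.1]{egs}. It says that on a very general principally polarized
abelian variety $(A,\Theta)$ of dimension $g\ge4$, the integral Hodge class
$\Theta^p/p!$ is not algebraic for $2\le p\le g-1$.

\begin{prop}\label{prop:intfail}
If $j\le i-2$, there is a semiabelian variety which does not satisfy $S_\Z(i,j)$.
\end{prop}

\begin{proof}
Take $A$ as above with $p=i-j$ and $g=p+2$. Then $S_\Z(p,0)$ fails for $A$. By
lemma~\ref{lemma:transfer}(3), $S_\Z(i,j)$ fails for $A\times\G_m^j$.
\end{proof}

The second example uses Jannsen's mechanism \cite[9.11]{jannsen}, namely a nonzero
cycle which is invisible to mixed Hodge theory. The point here is that the
resulting variety is homogeneous.

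\begin{prop}\label{prop:homfail}
If $i>j>0$, there is a homogeneous space of a connected algebraic group which does
not satisfy $S(i,j)$.
\end{prop}

\begin{proof}
Put $m=i-j+1\ge2$ and $A=E^m$, where $E$ is an elliptic curve. For $x\in A$, let
$L_x$ be the external tensor product of the line bundles $\OO(x_k-0)$. Then
$c_1(L_x)^m=m!\,Z_*[x]$, where $Z$ is the external product of $m$ copies of the
correspondence $\Delta_E-E\times\{0\}$. Suppose that this zero cycle were torsion
for every $x$. By Bloch and Srinivas \cite{bs}, a multiple of $Z$ would then be
rationally equivalent to a cycle which does not dominate the first factor $A$, and
$Z^*$ would kill $H^{m,0}(A)$. But $Z^*$ is the identity on $H^{m,0}(A)\neq 0$. So
we can fix $L\in{\rm Pic}^0(A)$ with $c_1(L)^m\ne0$ in $CH^m(A)\otimes\Q$.

Let $X$ be the complement of the zero section in $L^{\oplus m}$. The semiabelian
variety $L^\times$ acts on $L$, lifting the translations of $A$, and
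$L^\times\times GL_m$ acts transitively on $X$. The Euler class of $L^{\oplus m}$
is zero in cohomology, so there is an exact sequence
$$0\to H^{2m-1}(A)(m)\to H^{2m-1}(X)(m)\xrightarrow{res}\Q(0)\to0.$$
An isomorphism $[2]^*L\cong L^{\otimes2}$ gives an endomorphism
$$(y;s_1,\ldots,s_m)\mapsto(2y;s_1^2,\ldots,s_m^2)$$
of $X$. It acts by $2^{2m-1}$ on the first term of the sequence. It acts by $2^m$
on the last term, which is the cohomology of the fibre $\C^m-\{0\}$. These numbers
are different, so the sequence splits as mixed Hodge structures. Thus
$BH^{m,1}(X)$ contains a class with $res\neq0$.

On the other hand, in the localization sequence
$$CH^m(X,1)\otimes\Q\to CH^0(A)\otimes\Q\to CH^m(A)\otimes\Q,$$
the second map is multiplication by $c_m(L^{\oplus m})=c_1(L)^m$. It is injective,
so the first map is zero, and $res$ vanishes on the image of the regulator. Hence
$X$ does not satisfy $S(m,1)$. By lemma~\ref{lemma:transfer}(3), the homogeneous
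space $X\times\G_m^{j-1}$ does not satisfy $S(i,j)$.
\end{proof}

\begin{cor}
Let $i,j\ge0$.
\begin{enumerate}
\item $S_\Z(i,j)$ holds for all connected algebraic groups if and only if
$j\ge i-1$.
\item $S_\Z(i,j)$ holds for all homogeneous spaces of connected algebraic groups
if and only if $j\ge i$ or $(i,j)=(1,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is theorem~\ref{thm:products} together with
proposition~\ref{prop:intfail}. For the second, the positive cases are given by
corollary~\ref{cor:orbit} and by lemma~\ref{lemma:integral} applied to $S(1,0)$.
The remaining cases are excluded by propositions~\ref{prop:intfail}
and~\ref{prop:homfail}, since $S_\Z(i,j)$ implies $S(i,j)$.
\end{proof}

We do not know whether $S_\Z(i,j)$ can fail for a product of curves alone when
$j\le i-2$.

\end{document}
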